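\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cx}{cx}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\baselineskip=16pt

\title[Rigid modules of complexity two]{Rigid modules of complexity two over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an artinian complete intersection and let $M$ be a non-free module whose Betti numbers grow at most linearly. We prove that $\Ext^i_R(M,M)\neq 0$ for every $i\geq 0$. In particular $M$ is not rigid. In dimension one, we prove the conjecture of Huneke and Wiegand for modules of complexity two whose support variety contains an irreducible curve other than a line. There is no restriction on the codimension or the characteristic of $R$.
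\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(R,\m,k)$ is a local complete intersection and all $R$-modules are finitely generated. We write $\ell$ for length and $M^*$ for $\Hom_R(M,R)$. We say that $M$ is \textit{rigid} if
$$
\Ext^1_R(M,M)=0.
$$
The \textit{complexity} $\cx M$ is the least integer $t\geq 0$ such that the Betti numbers of $M$ satisfy $\beta_i(M)=O(i^{t-1})$.

Three facts single out the rigid modules in dimensions zero and one.
\begin{itemize}
\item The vanishing of $\Ext^i_R(M,M)$ for one even $i>0$ forces finite projective dimension \cite{ADS}, \cite{AB}. So only the odd degrees are in question.
\item In even dimension $d>0$, the duality recalled in Section \ref{section_preliminaries} exchanges the degrees $1$ and $d-2$. This rules out non-free rigid maximal Cohen-Macaulay modules over an isolated singularity. For $d=0$ the argument gives nothing.
\item Over a one-dimensional Gorenstein domain, a torsion-free module $M$ is rigid if and only if $M\otimes_R M^*$ is torsion-free \cite{HIW}.
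\end{itemize}

The last of these connects rigidity with the following conjecture, which we state for complete intersections.

\begin{conjecture}[Huneke and Wiegand \cite{HW}]
Let $R$ be a one-dimensional complete intersection domain and let $M$ be a torsion-free module. If $M\otimes_R M^*$ is torsion-free, then $M$ is free.
\end{conjecture}

Its artinian counterpart asks whether every rigid module over an artinian complete intersection is free.

Both statements fail for Gorenstein rings. We refer to \cite{CGI} and \cite{Pham} for dimension one and to \cite{BM} for dimension zero. For complete intersections, the conjecture is known for hypersurfaces \cite{HW}, for modules with bounded Betti numbers \cite{Cel}, and for ideals in codimension two \cite{CGI}. In dimension zero, a non-free module over a commutative local group algebra has self-extensions in every degree \cite{BEKM}.

In this article, we settle the artinian question for modules of complexity at most two.

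\begin{theorem}\label{theorem_artinian}
Let $R$ be an artinian complete intersection. Let $M$ be a non-free module with $\cx M\leq 2$. Then $\Ext^i_R(M,M)\neq 0$ for every $i\geq 0$.
\end{theorem}

We deduce it from a formula for the lengths of the Tate cohomology modules, valid in all degrees. The notation is explained in Section \ref{section_preliminaries}.

\begin{theorem}\label{theorem_formula}
Let $R$ and $M$ be as in Theorem \ref{theorem_artinian} and put $E^i=\tExt^i_R(M,M)$. Let $u,v$ be cohomology operators of degree $2$ with no common zero on the support variety $V(M)$. Then there is an integer $s\geq 0$ such that
$$
\ell(E^i)=s+\ell(uE^{i-1})\quad\text{for all } i\in\Z.
$$
If $s=0$, then $u\colon E^i\to E^{i+2}$ is bijective for all $i$.
\end{theorem}

The same construction restricts the support variety of a rigid module in dimension one.

\begin{theorem}\label{theorem_lines}
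Let $R$ be a one-dimensional complete intersection. Let $M$ be a maximal Cohen-Macaulay module of complexity two which is free at the minimal primes. If $M$ is rigid, then every irreducible curve in $V(M)$ is a line.

In particular, if $R$ is a domain and $V(M)$ contains an irreducible curve of degree at least two, then $M\otimes_R M^*$ has torsion.
\end{theorem}

These results fall short of the two general problems. We prove nothing in complexity three or more, and in dimension one we do not treat the modules supported on lines.

Our tools are standard. Reducing complexity by a cohomology operator goes back to \cite{Eis} and \cite{AGP}, and Tate cohomology in codimension two was studied in \cite{AB2}. What we add is to combine this reduction with duality across degree zero, instead of using it only in high degrees.

\section{Preliminaries}\label{section_preliminaries}

We collect here the facts about complete intersections that the proofs need.

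There is a flat local extension $R\to R'$ such that $R'$ is complete, $\m R'$ is its maximal ideal, and its residue field is an algebraic closure of $k$. This extension preserves dimension, lengths, Betti numbers, the vanishing of $\Ext$, and the property of being locally free on the punctured spectrum. Support varieties are taken after this extension. So we may assume that $k$ is algebraically closed and that
$$
R=Q/(f_1,\ldots,f_c)
$$
with $Q$ regular and $f_1,\ldots,f_c$ a regular sequence.

The stable category of maximal Cohen-Macaulay $R$-modules is triangulated, with shift $[1]=\Omega^{-1}$, see \cite{Buch}. Its zero objects are the free modules. We set
$$
\tExt^i_R(M,N)=\sHom_R(M,N[i]),\qquad i\in\Z.
$$
For $i>0$ this is $\Ext^i_R(M,N)$. For any module $L$, an exact triangle induces a long exact sequence of the modules $\Ext^i_R(-,L)$ in positive degrees.

Let $S=R[\chi_1,\ldots,\chi_c]$ be the ring of cohomology operators, with each $\chi_j$ in degree $2$. We use the following results.

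\begin{enumerate}
\item Every $w\in S_{2n}$ defines morphisms $w\colon M\to M[2n]$ which are natural in $M$ and commute with the shift. The resulting action of $S$ on $\Ext$ and on $\tExt$ commutes with composition \cite{Eis}, \cite{AS}.
\item The $S$-module $\Ext^*_R(M,N)$ is finitely generated \cite{Gul}.
\item The graded $k[\chi_1,\ldots,\chi_c]$-modules $\Ext^*_R(M,k)$ and $\Ext^*_R(M,M)\otimes_R k$ have the same support in $\p^{c-1}_k$. This is the \textit{support variety} $V(M)$, and $\dim V(M)=\cx M-1$ \cite{AB}.
\item Let $d=\dim R$. Let $M,N$ be maximal Cohen-Macaulay and locally free on the punctured spectrum. There is an isomorphism
$$
\sHom_R(M,N)^{\vee}\cong\sHom_R(N,M[d-1]),
$$
natural in $M$ and $N$, where ${}^{\vee}$ denotes the Matlis dual. This is Auslander's duality \cite{Aus}, see also \cite{Buch}.
\end{enumerate}

\begin{lemma}\label{lemma_duality}
Let $M$ be as in (4), let $E^i=\tExt^i_R(M,M)$ and let $u\in S_2$. Put
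$$
e_i=\ell(E^i),\qquad r_i=\ell(uE^{i-1}).
$$
Then $e_i=e_{d-1-i}$ and $r_i=r_{d-1-i}$ for all $i\in\Z$.
\end{lemma}
\begin{proof}
Taking $N=M[i]$ in (4) gives $(E^i)^{\vee}\cong E^{d-1-i}$. Now apply naturality to the morphism $u\colon M[i-1]\to M[i+1]$. Together with (1), it identifies the dual of $u\colon E^{i-1}\to E^{i+1}$ with
$$
u\colon E^{d-2-i}\to E^{d-i}.
$$
A map and its Matlis dual have images of the same length.
\end{proof}

\begin{lemma}\label{lemma_periodic}
Let $R$ be artinian and suppose that $N\cong N[2]$ in the stable category. Then for every module $M$, the length of $\tExt^i_R(M,N)$ is independent of $i\in\Z$.
\end{lemma}
\begin{proof}
By (4) it suffices to prove this for $g_i=\ell(\tExt^i_R(N,M))$. Since $g_i=g_{i+2}$, we have to show that $g_0=g_1$.

Let $X$ be the minimal free resolution of $N$. The ranks $\beta_i$ of its terms are bounded, because $N\cong N[2]$. From
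$$
\ell(R)\sum_{i=0}^n(-1)^i\beta_i=\ell(N)+(-1)^n\ell(\Omega^{n+1}N)
$$
we see that the sums $\sum_{i=0}^n(-1)^i\beta_i$ are bounded as well. Let $B^{n+1}$ be the module of coboundaries in $\Hom_R(X_{n+1},M)$. Then
$$
\sum_{i=0}^n(-1)^i\ell(\Ext^i_R(N,M))=\ell(M)\sum_{i=0}^n(-1)^i\beta_i-(-1)^n\ell(B^{n+1}).
$$
The right side is bounded. For $n=2m$ the left side equals $\ell(\Hom_R(N,M))+m(g_0-g_1)$. Hence $g_0=g_1$.
\end{proof}

\section{A periodic module}\label{section_cone}

In this section $R$ has any dimension, and $M$ is a non-free maximal Cohen-Macaulay module with $\cx M\leq 2$. Since $\dim V(M)\leq 1$, there are $u,v\in S_2$ whose reductions modulo $\m$ have no common zero on $V(M)$. Fix such a pair.

For $n\geq 1$, we define $N_n$ by an exact triangle
\begin{equation}\label{triangle}
M\xrightarrow{\ u^n\ }M[2n]\longrightarrow N_n\longrightarrow M[1].
\end{equation}

\begin{lemma}\label{lemma_cone}
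The morphism $v\colon N_n\to N_n[2]$ is an isomorphism in the stable category.
\end{lemma}
\begin{proof}
Let $H'$ and $H''$ be the kernel and the cokernel of $u^n$ on $\Ext^*_R(M,k)$. They are finitely generated over $k[\chi_1,\ldots,\chi_c]$ and are supported on $V(M)\cap\{u=0\}$, where $v$ has no zero. Therefore $v$ acts bijectively on $H'$ and on $H''$ in all large degrees.

In large degrees, the triangle \eqref{triangle} exhibits $\Ext^*_R(N_n,k)$ as an extension of shifts of $H'$ and $H''$, compatibly with $v$. So $v$ acts bijectively on it in large degrees too. If $C$ is the cone of $v\colon N_n\to N_n[2]$, it follows that $\Ext^i_R(C,k)=0$ for $i\gg0$. A maximal Cohen-Macaulay module of finite projective dimension is free, so $C$ is zero in the stable category.
\end{proof}

\subsection{A long exact sequence}

Put
$$
E^i=\tExt^i_R(M,M),\qquad F^i_n=\tExt^i_R(M,N_n).
$$
The triangle \eqref{triangle} gives, for all $i\in\Z$, an exact sequence
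\begin{equation}\label{long_exact}
E^i\xrightarrow{\ u^n\ }E^{i+2n}\xrightarrow{\ \alpha\ }F^i_n\longrightarrow E^{i+1}\xrightarrow{\ u^n\ }E^{i+1+2n}.
\end{equation}
Its maps commute with $v$. By Lemma \ref{lemma_cone}, the map $v\colon F^i_n\to F^{i+2}_n$ is bijective for every $i\in\Z$, including the negative ones.

\begin{proposition}\label{prop_generation}
If $E^{-1}=0$, then
$$
E^{4n-2}=u^nE^{2n-2}+v^nE^{2n-2}\quad\text{for all } n\geq1.
$$
\end{proposition}
\begin{proof}
By \eqref{long_exact} with $i=-2$, the map $\alpha\colon E^{2n-2}\to F^{-2}_n$ is surjective. Also $v^n\colon F_n^{-2}\to F_n^{2n-2}$ is bijective. So for $x\in E^{4n-2}$ there is $y\in E^{2n-2}$ with
$$
\alpha(x)=v^n\alpha(y)=\alpha(v^ny).
$$
By \eqref{long_exact} with $i=2n-2$, the element $x-v^ny$ lies in $u^nE^{2n-2}$.
\end{proof}

\section{Proof of the length formula}

We now take $R$ artinian and use Section \ref{section_cone} with $n=1$.

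\begin{proof}[Proof of Theorem \ref{theorem_formula}]
With the notation of Lemma \ref{lemma_duality}, put $s_i=e_i-r_i$. We must show that $s_i$ is a non-negative constant.

In \eqref{long_exact}, the cokernel of $u\colon E^i\to E^{i+2}$ has length $e_{i+2}-r_{i+1}$. The kernel of $u\colon E^{i+1}\to E^{i+3}$ has length $e_{i+1}-r_{i+2}$. Adding these gives
$$
\ell(F^i_1)=s_{i+1}+s_{i+2}.
$$
By Lemmas \ref{lemma_cone} and \ref{lemma_periodic}, the left side is a constant $\rho\geq0$. Thus
\begin{equation}\label{recursion}
s_i+s_{i+1}=\rho\quad\text{for all } i\in\Z.
\end{equation}

Lemma \ref{lemma_duality} with $d=0$ gives $s_0=s_{-1}$. Taking $i=-1$ in \eqref{recursion}, we get $s_0=\rho/2$. Then \eqref{recursion} shows that $s_i=\rho/2$ for every $i$. This is the formula, with $s=\rho/2$.

If $s=0$, then every $F^i_1$ vanishes, and $u$ is bijective by \eqref{long_exact}.
\end{proof}

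\begin{proof}[Proof of Theorem \ref{theorem_artinian}]
Choose $u,v$ as in Section \ref{section_cone}, and let $s$ be as in Theorem \ref{theorem_formula}. If $s>0$, then $\ell(E^i)\geq s>0$ for all $i$. If $s=0$, then $u$ is bijective and the formula reads $\ell(E^i)=\ell(E^{i-1})$. So all the $E^i$ have the same length as $E^0$, which is non-zero because $M$ is not free.

In both cases $\Ext^i_R(M,M)=E^i\neq0$ for $i>0$. The case $i=0$ is clear.
\end{proof}

\begin{remark}
Theorem \ref{theorem_artinian} does not extend to reduced rings of dimension one. Suppose $k$ has characteristic different from $2$ and take
$$
R=k[[x,y,z]]/(x^2-z^2,\,y^2-z^2),\qquad \mathfrak p=(x-z,\,y-z),\qquad M=R/\mathfrak p.
$$
Since $\mathfrak p$ is a minimal prime of a reduced ring, $\Ext^1_R(M,M)\cong\Hom_R(\mathfrak p,M)=0$. The minimal resolution of $M$ is the tensor product of the periodic resolutions of $R/(x-z)$ and $R/(y-z)$, so $\beta_i(M)=i+1$ and $V(M)=\p^1$. Hence the lines allowed by Theorem \ref{theorem_lines} do occur. This ring is not a domain, so the example does not contradict the conjecture.
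\end{remark}

\section{Rigidity in dimension one implies linear support}

The conclusion of Proposition \ref{prop_generation} is the vanishing of a cohomology group on the curve $V(M)$. The next lemma draws a geometric consequence from it. Here we give the variables $\chi_j$ degree one.

\begin{lemma}\label{lemma_lines}
Let $k$ be algebraically closed and $P=k[\chi_1,\ldots,\chi_c]$. Let $A$ be an associative graded $P$-algebra, with $P$ acting centrally, which is finitely generated as a $P$-module. Let $V\subset\p^{c-1}$ be its support. Suppose that $u,v\in P_1$ have no common zero on $V$ and that
$$
A_{2n-1}=u^nA_{n-1}+v^nA_{n-1}\quad\text{for all } n\geq1.
$$
Then every irreducible curve in $V$ is a line.
\end{lemma}
\begin{proof}
Note that $\dim V\leq1$. Let $\cA$ be the coherent sheaf of algebras associated to $A$. Its support is covered by the two affine open sets $\{u\neq0\}$ and $\{v\neq0\}$. A section of $\cA(-1)$ on their intersection has the form $a/(uv)^n$ with $a\in A_{2n-1}$. Writing $a=u^nb+v^nb'$, we get
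$$
\frac{a}{(uv)^n}=\frac{b}{v^n}+\frac{b'}{u^n},
$$
which is a \v{C}ech coboundary. Therefore
\begin{equation}\label{vanishing}
H^1(\p^{c-1},\cA(-1))=0.
\end{equation}

Let $Z\subset V$ be an irreducible curve with generic point $\eta$. Choose a simple quotient ring $D$ of the non-zero ring $\cA_\eta$. The maximal ideal of $\cO_{\p^{c-1},\eta}$ generates a nilpotent ideal of $\cA_\eta$, so it maps to zero in $D$. Thus $D$ is a finite dimensional $k(Z)$-algebra, and its centre $K$ is a finite field extension of $k(Z)$. Let $C$ be the smooth projective curve with function field $K$, and let $\pi\colon C\to Z$ be the corresponding finite morphism.

The reduced trace $D\to K$ is $K$-linear and surjective, in every characteristic. Let $U$ be an affine open set meeting $Z$. The image in $D$ of an element of $\cA(U)$ satisfies a monic equation over $\cO_Z(U\cap Z)$. Its eigenvalues over a splitting field of $D$ satisfy the same equation. So its reduced trace is integral over $\cO_Z(U\cap Z)$, and hence lies in $\cO_C(\pi^{-1}U)$. We obtain a map of coherent sheaves
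$$
\tau\colon\cA\longrightarrow\pi_*\cO_C
$$
which is surjective at $\eta$.

The cokernel of $\tau$ has finite support, and its kernel has support of dimension at most one. So $\tau$ induces a surjection
$$
H^1(\p^{c-1},\cA(-1))\longrightarrow H^1(C,L^{-1}),\qquad L=\pi^*\cO_Z(1).
$$
Let $g$ be the genus of $C$. By \eqref{vanishing} and Riemann--Roch,
$$
0=h^1(C,L^{-1})=\deg L+g-1.
$$
As $\deg L=\deg\pi\cdot\deg Z\geq1$, this forces $\deg Z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_lines}]
Suppose that $M$ is rigid, and make the reduction of Section \ref{section_preliminaries}. We have $E^1=0$, so Lemma \ref{lemma_duality} with $d=1$ gives $E^{-1}=0$. Consider the graded algebra
$$
A=\bigoplus_{j\geq0}E^{2j}\otimes_R k,
$$
with $E^{2j}\otimes_Rk$ in degree $j$. By (1) and (2) of Section \ref{section_preliminaries}, the ring $k[\chi_1,\ldots,\chi_c]$ acts centrally on $A$, and $A$ is finitely generated as a module over it.

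In positive degrees, $A$ is the even part of the algebra $\Ext^*_R(M,M)\otimes_Rk$. That even part contains the identity, so it has the same support as the whole algebra. Hence the support of $A$ is $V(M)$.

Choose $u,v$ as in Section \ref{section_cone}. Proposition \ref{prop_generation} gives $A_{2n-1}=u^nA_{n-1}+v^nA_{n-1}$ for all $n\geq1$. By Lemma \ref{lemma_lines}, every irreducible curve in $V(M)$ is a line.

Finally, let $R$ be a domain and suppose that $V(M)$ contains an irreducible curve of degree at least two. Then $M$ is not rigid, so $M\otimes_RM^*$ has torsion by the criterion of \cite{HIW} quoted in the introduction.
\end{proof}

\end{document}
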